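\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{xcolor}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,citecolor=green!50!black,linkcolor=red!70!black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{proposition}[lemma]{Proposition}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\val}{\mathsf{val}_I}
\newcommand{\lp}{\mathsf{val}^{\mathsf{LP}}_I}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Play}{\mathsf{Play}}
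\newcommand{\one}{\mathbf{1}}
\newcommand{\CSP}{\textsc{CSP}}
\newcommand{\maxCSP}{\textsc{Max-CSP}}
\newcommand{\BasicLP}{\textsc{BasicLP}}
\newcommand{\maxdicut}{\textsc{Max-DiCut}}

\title{Single-Pass Streaming CSPs via Random Neighbor Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of estimating the value of a \maxCSP{} instance on $n$ variables from one
pass over its constraints, listed in an arbitrary order. Let $\alpha$ be the integrality gap of the
\BasicLP{} relaxation. Azarmehr, Behnezhad, and Ferrante recently showed that
$n^{1-\Omega_\epsilon(1)}$ space suffices for an $(\alpha-\epsilon)$-approximation. Their proof
sparsifies the instance, applies Trevisan's degree reduction, and simulates Yoshida's local LP
algorithm on the reduced instance, treating variables differently according to their estimated
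degrees.

We give a short, self-contained proof of the same theorem that needs none of these steps. It has two
independent parts. First, a constant number of random neighbor queries suffices to estimate the LP
value, whatever the degrees are. Second, the expected output of any procedure that explores the
instance by a constant number of such queries can be estimated in one pass and truly sublinear
space. Each part is a second-moment calculation. The space used is $\widetilde O(n^{1-c})$ with
$c=2^{-O(1/\epsilon^2)}$, where the earlier bound on $1/c$ was doubly exponential in
$\poly(1/\epsilon)$.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{constraint satisfaction problem} $\CSP(\F)$ is specified by a finite alphabet $\Sigma$ and a
family $\F$ of predicates $\Sigma^k\to\{0,1\}$. An instance $I$ applies predicates from $\F$ to $m$
tuples of variables, out of $n$ variables in total, and $\maxCSP(\F)$ asks for the largest fraction
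$\val$ of these constraints that one assignment can satisfy. Maximum cut, maximum directed cut, and
Unique Games are all of this form.

In the streaming version, an adversary orders the constraints and the algorithm sees each of them
once. A random sample of $O(n/\epsilon^2)$ constraints already determines $\val$ up to an additive
$\epsilon$, so the question is what can be done in $o(n)$ space; see \cite{Sud22} for a survey. The
answer is governed by the integrality gap $\alpha_\F$ of a standard relaxation, the \BasicLP{}, as
predicted by the following conjecture \cite{STV25}, which we state in the form of \cite{ABF26}.

\begin{conj}[Streaming Dichotomy]\label{conj}
Fix $\F$ and $\epsilon>0$. In one pass, $\maxCSP(\F)$ can be $(\alpha_\F-\epsilon)$-approximated in
$o(n)$ space, whereas $(\alpha_\F+\epsilon)$-approximating it takes $\Omega(n)$ space.
\end{conj}

Both halves are now theorems. The lower bound was proved independently by Fei, Minzer, and Wang
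\cite{FMW26b} and by Singer, Tulsiani, and Velusamy \cite{STV26}, extending the \textsc{Max-Cut}
bound of Kapralov and Krachun \cite{KK19}. The upper bound was first obtained for bounded-degree
instances \cite{SSSV25,STV25}, with several passes \cite{FMW26a}, and for \maxdicut{}
\cite{ABFS26} (see also the two-pass algorithm of \cite{Vel25}). Azarmehr, Behnezhad, and Ferrante
\cite{ABF26} then proved it in general. To our knowledge, theirs is the only existing proof of the
general case.

\paragraph{Our Contribution:} We give a simpler proof of the main theorem of \cite{ABF26}.

\begin{theorem}\label{thm:main}
For every $\CSP(\F)$ and every $\epsilon>0$, some randomized single-pass streaming algorithm uses
$n^{1-\Omega_\epsilon(1)}$ space and outputs, with high probability, an
$(\alpha_\F-\epsilon)$-approximation of $\maxCSP(\F)$.
\end{theorem}

The proof uses no result from the CSP or distributed computing literature. Its only outside
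ingredients are Chebyshev's inequality and the two textbook facts in Appendix~\ref{sec:facts}. It
also improves the dependence of the space exponent on $\epsilon$; see Theorem~\ref{thm:restated}.

\section{Technical Overview}

\subsection{Background}

On bounded-degree instances, Yoshida \cite{Yos11} approximates the \BasicLP{} by a local algorithm,
through a reduction to distributed algorithms for packing LPs. Such an algorithm can be simulated in
a stream \cite{SSSV25,STV25}: keep each variable with probability $n^{-c}$, evaluate the
neighborhoods that survive whole, and reweight them by the inverse of their survival probability.

For general degrees, \cite{ABF26} passes to a bounded-degree instance using Trevisan's reduction
\cite{Tre01}, which splits each variable into a number of copies proportional to its degree. The
reduced instance is too large to store, and the degrees are not known in advance. Most of the proof
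therefore goes into building a sampled piece of that instance from the stream, and coupling it with
an offline construction.

\subsection{Our contribution}

We work on the original instance and access it through one primitive: given a variable, return a
uniformly random constraint containing it. We call a procedure that starts at a random constraint
and makes a constant number of these queries an \emph{explorer}.

\paragraph{Estimating the LP.}
In the \BasicLP{}, each constraint chooses a distribution over its local assignments, and
constraints that share a variable must agree on its marginal. We enforce agreement with prices. In
every round, a constraint picks the local assignment that maximizes its predicate plus its prices.
Then, for each of its variables, it asks \emph{one} random constraint containing that variable which
symbol it picked. It raises the price of that symbol and lowers the price of its own. The asker and
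the asked have the same distribution, so prices average to zero at each variable. This fact and a
quadratic potential show that the average payoff over $T$ rounds is within $O(1/\sqrt T)$ of the LP
value. Degrees play no role in the argument.

\paragraph{Simulating an explorer.}
We run $n^{1/3}$ trials of the explorer after the stream has ended. To answer a query at $v$, a
trial first looks for $v$ in a \emph{private} pool of $n^{1/3}$ random constraints. If that fails, it
turns to a table, \emph{shared} by all trials, that holds a random constraint for each of $n^{1-c}$
random variables, and it reweights for the chance that $v$ is absent from the table. Either way the
answer is uniform, so each trial is exactly unbiased. Two trials can be positively correlated only
by consulting the same table entry. If $v$ accounts for a $\pi$ fraction of the instance, a trial
queries $v$ with probability $O(\pi)$ and then fails to find it in the pool with probability at most
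$e^{-\pi n^{1/3}}$. The product is $O(n^{-1/3})$ for \emph{every} $\pi$, and this bounds the variance.

\paragraph{Comparison with \cite{ABF26}.}
The idea of serving high-degree variables from a sample of constraints and low-degree variables from
a sample of variables is due to \cite{ABFS26,ABF26}, and we keep it. What changes is that our
algorithm never decides which kind a variable is, so it needs no degree thresholds, no degree
estimates, and no coupling with a reduced instance. We also dispense with Trevisan's reduction,
Yoshida's theorem, guessing $m$, sparsifying to $m=O(n)$, and hash functions.

\paragraph{Other sources.}
Our price update is a sampled form of the dual subgradient method, which \cite{KPT07} applies to
this kind of LP. Averaging the iterates and tracking a quadratic potential are standard for that
method \cite{NO09,Nee10}, and nearly feasible CSP relaxations are also repaired in
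\cite{RS09,Yos11}. Recursing on a few random neighbors appears in the \maxdicut{} algorithms of
\cite{SSSV25,ABFS26}, and the reweighting is that of Horvitz and Thompson \cite{HT52}. Random
neighbor queries have previously been simulated in random-order streams \cite{CFPS20}, and in
arbitrary-order streams with one pass per round of adaptivity \cite{FP22}.

\section{Preliminaries \& Basic Setup}

Let $q=|\Sigma|$. The variables are $[n]=\{1,\dots,n\}$. An instance $I$ is a list of constraints
$C_1,\dots,C_m$, where $C_i$ applies $f_i\in\F$ to the variables $C_i^1,\dots,C_i^k$. Repeated
constraints, and repeated variables within a constraint, are allowed. As in \cite{ABF26}, we take
$m\le\poly(n)$; this is used only to absorb a factor $\log m$ in the space. A
$\beta$-approximation is a number in $[\beta\cdot\val,\val]$.

An \emph{occurrence} of a variable $v$ is a pair $(i,t)\in[m]\times[k]$ with $C_i^t=v$. We store it
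as the contents of $C_i$ together with $t$. Let $d_v$ be the number of occurrences of $v$. Variables
with $d_v=0$ are irrelevant and are ignored in the analysis. We view distributions on $\Sigma$ as
vectors in $\mathbb{R}^\Sigma$, and write $\one_\sigma$ for the unit vector of the symbol $\sigma$.

\begin{definition}[\BasicLP]
A feasible solution consists of a distribution $x_v$ on $\Sigma$ for each variable and a distribution
$z_i$ on $\Sigma^k$ for each constraint, such that the $t$-th marginal of $z_i$ is $x_{C_i^t}$ for all
$i$ and $t$. Its value is $\frac1m\sum_i\Ex_{b\sim z_i}f_i(b)$, and $\lp$ is the maximum value. The
integrality gap $\alpha_\F$ is the infimum of $\val/\lp$ over instances with $\lp>0$. Thus
\begin{equation}\label{eq:gap}
  \alpha_\F\cdot\lp\;\le\;\val\;\le\;\lp .
\end{equation}
\end{definition}

\begin{definition}[Explorer]
A \emph{$Q$-query explorer} is a deterministic procedure that receives a uniformly random
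constraint, its \emph{root}, and then makes $Q$ adaptive queries. A query names a variable of the
root or of a previously returned constraint. The answer is a fresh, uniformly random occurrence of
that variable. Finally, the explorer outputs a number in $[0,1]$.
\end{definition}

\subsection{The Constants}

Assume $0<\epsilon<1$. Unless stated otherwise, $O(\cdot)$ hides factors that depend on $k$, $q$, and
$\epsilon$.
\begin{itemize}
  \item $\delta=\epsilon q^{-k}/4$ is the additive error allowed in each of the two parts.
  \item $\eta=1/\lceil kq/\delta\rceil$ is the step size, and $T=1/\eta^2$ is the number of rounds.
  \item $Q=(k+1)^T-1$ is the number of queries, and $c=1/(6Q)$ is the saving in the exponent.
\end{itemize}

\section{Simplifying the Input}

We need just one simplification, whose purpose is to turn additive error into multiplicative error.

\begin{observation}\label{obs:lower}
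In proving Theorem~\ref{thm:main}, we may assume that $\lp\ge q^{-k}$.
\end{observation}
\begin{proof}
Skip the constraints whose predicate is identically zero, and count the number $m'$ of the others.
If $m'=0$, the answer is $0$. Otherwise, approximate the value of the remaining instance and multiply
by $m'/m$. In the remaining instance every predicate accepts some tuple, so making all $x_v$ and
$z_i$ uniform gives a feasible solution of value at least $q^{-k}$.
\end{proof}

\section{Offline Estimation via Random Neighbor Queries}\label{sec:offline}

Algorithm~\ref{alg:play} computes the local assignment that a constraint picks in round $\tau$. The
vector $\lambda_t$ holds its prices for position $t$. Nothing is cached: every recursive call makes
its own fresh queries.

\begin{algorithm}[ht]
\caption{$\Play(C_i,\tau)$}\label{alg:play}
\DontPrintSemicolon
$\lambda_1,\dots,\lambda_k\gets 0\in\mathbb{Z}^\Sigma$\;
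\For{$\ell=0,1,\dots,\tau$}{
  $b^\ell\gets$ the lexicographically first $b\in\Sigma^k$ maximizing
     $f_i(b)+\eta\sum_{t\in[k]}\lambda_t(b_t)$\;
  \lIf{$\ell=\tau$}{\KwRet{$b^\ell$}}
  \For{$t\in[k]$}{
    Query the variable $C_i^t$, receiving an occurrence $(i',t')$\;
    $a\gets$ coordinate $t'$ of $\Play(C_{i'},\ell)$\;
    $\lambda_t\gets\lambda_t+\one_a-\one_{b^\ell_t}$\;
  }
}
\end{algorithm}

The number of queries made by $\Play(\cdot,\tau)$ satisfies $Q_\tau=\sum_{\ell<\tau}k(1+Q_\ell)$, so
$Q_\tau=(k+1)^\tau-1$. The \emph{LP explorer} runs $\Play(C_i,T)$ on its root $C_i$ and outputs
$\frac1T\sum_{\ell=0}^{T-1}f_i(b^\ell)$, where the $b^\ell$ are those of the top-level call. It makes
$Q$ queries and needs $O(\log n)$ bits of workspace.

\begin{lemma}\label{lem:offline}
On every instance, the expected output $\mu$ of the LP explorer satisfies
$|\mu-\lp|\le kq\eta\le\delta$.
\end{lemma}

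\begin{proof}
Let $C_i$ be the random root. For the analysis, choose an independent uniform position $t\in[k]$ and
put $v=C_i^t$. In the top-level call, let $\lambda^\ell$ be the vector $\lambda_t$ at the start of
round $\ell$, and let $a^\ell$ be the symbol $a$ obtained for position $t$ in round $\ell$. Then
\[
  \lambda^0=0,\qquad \lambda^{\ell+1}=\lambda^\ell+\one_{a^\ell}-\one_{b^\ell_t}.
\]
For each variable $u$, let $x_u^\ell$ be the distribution of $b_t^\ell$ conditioned on $v=u$. Under
this conditioning $(i,t)$ is a uniform occurrence of $u$, and $b^\ell$ is distributed as
$\Play(C_i,\ell)$. The symbol $a^\ell$ is produced by repeating exactly this experiment with fresh
randomness. Hence
\begin{equation}\label{eq:fresh}
  \text{given $(i,t)$ and $\lambda^\ell$, the symbol $a^\ell$ has distribution $x_v^\ell$.}
\end{equation}
In particular, each increment $\one_{a^\ell}-\one_{b_t^\ell}$ has mean zero given $v$, and so does
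each $\lambda^\ell$. It follows that
\begin{equation}\label{eq:zero}
  \Ex\langle\lambda^\ell,g_v\rangle=0
  \qquad\text{for every fixed family of vectors $g_1,\dots,g_n\in\mathbb{R}^\Sigma$.}
\end{equation}
We compare $\mu-\lp$ with the potential $\Phi=\Ex\|\lambda^T\|_2^2$ in both directions.

\begin{claim}\label{clm:potential}
$\Phi\le 2T\bigl(1+\frac{\mu-\lp}{k\eta}\bigr)$.
\end{claim}
\begin{proof}
Let $(x^*,z^*)$ be an optimal LP solution. The maximizer $b^\ell$ scores at least as well as a random
$b\sim z_i^*$, whose marginals are given by $x^*$. Taking expectations, and writing the sum over
positions as $k$ times the average over $t$, we get
\[
  \Ex f_i(b^\ell)+k\eta\,\Ex\lambda^\ell(b_t^\ell)
  \;\ge\;\lp+k\eta\,\Ex\langle\lambda^\ell,x_v^*\rangle\;=\;\lp,
\]
where the equality is \eqref{eq:zero}. Also,
$\Ex\lambda^\ell(a^\ell)=\Ex\langle\lambda^\ell,x_v^\ell\rangle=0$ by \eqref{eq:fresh} and
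\eqref{eq:zero}. An increment has squared norm at most $2$, so
\[
  \Ex\|\lambda^{\ell+1}\|_2^2-\Ex\|\lambda^\ell\|_2^2
  \;\le\;2+2\,\Ex\lambda^\ell(a^\ell)-2\,\Ex\lambda^\ell(b_t^\ell)
  \;\le\;2+2\cdot\frac{\Ex f_i(b^\ell)-\lp}{k\eta}.
\]
Sum this over $\ell=0,\dots,T-1$.
\end{proof}

\begin{claim}\label{clm:repair}
$\mu-\lp\le\frac{k}{2T}\sqrt{q\Phi}$.
\end{claim}
\begin{proof}
Let $z_i$ be the distribution of $b^\ell$ given the root $C_i$, averaged over $0\le\ell<T$, and let
$y_{i,t}$ be its $t$-th marginal. Let $x_u=\frac1T\sum_{\ell<T}x_u^\ell$. The pair $(x,z)$ has value
$\mu$, but it need not be feasible. By \eqref{eq:fresh}, its violations are the mean final prices:
\[
  x_v-y_{i,t}=\tfrac1T\,\Ex[\lambda^T\mid i,t].
\]
The Cauchy--Schwarz and Jensen inequalities then give $\Ex\|x_v-y_{i,t}\|_1\le\sqrt{q\Phi}/T$.

To repair $z_i$, draw $b\sim z_i$ and apply Proposition~\ref{prop:coupling} to each coordinate. This
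gives $b_t$ the distribution $x_{C_i^t}$ while changing it with probability
$\frac12\|x_{C_i^t}-y_{i,t}\|_1$. The repaired distributions are feasible together with $x$. By a
union bound over the $k$ coordinates, their value is at least
$\mu-\frac k2\Ex\|x_v-y_{i,t}\|_1$, and it is at most $\lp$.
\end{proof}

Put $\gamma=(\mu-\lp)/(k\eta)$. Since $\Phi\ge0$, Claim~\ref{clm:potential} gives $\gamma\ge-1$. If
$\gamma\ge1$, the two claims and $\eta^2T=1$ give
\[
  \gamma^2\le\frac{q\Phi}{4T}\le\frac{q(1+\gamma)}2\le q\gamma ,
\]
so $\gamma\le q$. In all cases $|\gamma|\le q$, which proves the lemma.
\end{proof}

\section{Streaming Implementation}\label{sec:streaming}

Fix any $Q$-query explorer, and let $\mu$ be its expected output. Algorithm~\ref{alg:stream}
estimates $\mu$ using the parameters
\[
  s=\lceil n^{1/3}\rceil,\qquad r=\lceil n^{1-c}\rceil,\qquad p=r/n .
\]
Since $c=1/(6Q)$, we have $p^{-Q}\le n^{1/6}$. All samples are drawn independently, each by its own
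reservoir (Proposition~\ref{prop:reservoir}).

\begin{algorithm}[ht]
\caption{Streaming Estimator}\label{alg:stream}
\DontPrintSemicolon
\tcp{Before the stream}
For each $j\in[Q]$, choose and store an independent uniform set $S_j\subseteq[n]$ of size $r$\;
\tcp{During the stream}
For each $j\in[Q]$ and $v\in S_j$, sample a uniform occurrence $R_j(v)$ of $v$, if there is one\;
For each trial $h\in[s]$, sample a uniform constraint as its root\;
For each $h\in[s]$ and $j\in[Q]$, sample a list $P_{h,j}$ of $s$ independent uniform elements of
  $[m]\times[k]$\;
\tcp{After the stream}
\For{$h\in[s]$}{
  $W_h\gets1$, and start the explorer at the root of trial $h$\;
  \For{$j=1,\dots,Q$}{
    Let $v$ be the variable named by the $j$-th query\;
    \lIf{$P_{h,j}$ contains an occurrence of $v$}{answer with the first one}
    \lElseIf{$v\in S_j$}{answer with $R_j(v)$ and set $W_h\gets W_h/p$}
    \lElse{set $Z_h\gets0$ and go to the next trial}
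  }
  $Z_h\gets W_h\cdot(\text{output of the explorer})$\;
}
\KwRet{$\Out=\frac1s\sum_{h}Z_h$}
\end{algorithm}

\subsection{Analysis of the Streaming Algorithm}

The algorithm keeps $Qr+s+Qs^2=O(n^{1-c})$ reservoirs. Apart from the workspace of the explorer, it
therefore uses $O(n^{1-c}\log(nm))$ bits on every run.

Say that the $j$-th query of trial $h$ \emph{misses} if its variable has no occurrence in the pool
$P_{h,j}$. For the analysis, imagine that $R_j(v)$ is drawn for every variable $v$, independently of
the sets $S_j$, and that a trial which would be abandoned continues with this answer and with weight
zero. This does not change $Z_h$. Now every trial runs to the end. Its \emph{transcript} $\omega$
lists the root, the answers, and which queries missed. The transcript determines the queried
variables $v_1,\dots,v_Q$ and the output $\phi(\omega)\in[0,1]$, and
\begin{equation}\label{eq:weight}
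  Z_h=\phi(\omega)\,W_h,\qquad
  W_h=\prod_{j\,:\ \text{query $j$ misses}}\frac{\one[v_j\in S_j]}{p}.
\end{equation}
The transcripts of all the trials are jointly independent of $S_1,\dots,S_Q$.

\begin{lemma}\label{lem:mean}
Each trial is distributed as a true run of the explorer. Moreover, $\Ex Z_h=\mu$ and
$\Ex Z_h^2\le p^{-Q}$.
\end{lemma}
\begin{proof}
A trial does not look at $P_{h,j}$ or $R_j$ before its $j$-th query. Whether or not that query
misses, its answer is therefore uniform among the occurrences of $v_j$, given the past. This proves
the first statement. Given the transcript, the factors of $W_h$ in \eqref{eq:weight} are independent,
with mean $1$ and second moment $1/p$. This proves the other two.
\end{proof}

Next we show that no single table entry is needed often. Let $K=(k+1)^Q$.

\begin{lemma}\label{lem:miss}
Let $\beta_{j,v}$ be the probability that the $j$-th query of a given trial names $v$ and misses.
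Then $\beta_{j,v}\le K/s$.
\end{lemma}
\begin{proof}
We first show by induction on $j$ that, after $j$ queries, the explorer has seen any given constraint
with probability at most $(k+1)^j/m$. For $j=0$ it has seen only the root. Suppose the bound holds for
$j-1$. A variable $v$ can be queried only after one of the at most $d_v$ constraints containing it has
been seen, so
\begin{equation}\label{eq:spread}
  \Pr(v_j=v)\le(k+1)^{j-1}d_v/m .
\end{equation}
Hence any given occurrence is the $j$-th answer with probability at most $(k+1)^{j-1}/m$. A
constraint has $k$ positions, so the $j$-th query adds at most $k(k+1)^{j-1}/m$ to its probability of
having been seen. This completes the induction.

Now let $\pi=d_v/(km)$. By \eqref{eq:spread}, $\Pr(v_j=v)\le K\pi$. The pool $P_{h,j}$ is independent
of $v_j$ and avoids $v$ with probability $(1-\pi)^s$. Thus
$\beta_{j,v}\le K\pi e^{-s\pi}\le K/s$.
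\end{proof}

\begin{lemma}\label{lem:var}
$\Var(\Out)\le(1+QK)\,p^{-Q}/s=O(n^{-1/6})$.
\end{lemma}
\begin{proof}
Say that two transcripts \emph{collide} if, for some $j$, their $j$-th queries name the same variable
and both miss. Fix two distinct trials $h,h'$, and let $\nu$ be the distribution of a single
transcript.

The event that trial $h$ has transcript $\omega$ depends only on the root and pools of that trial and
on the entries $R_j(v_j)$ at which $\omega$ misses. If $\omega$ and $\omega'$ do not collide, the
corresponding events for $h$ and $h'$ depend on disjoint sets of independent samples. The pair
$(\omega,\omega')$ then has probability exactly $\nu(\omega)\nu(\omega')$. Summing over these pairs
and taking complements, we see that the two trials collide with the same probability as two
independent draws from $\nu$. By Lemma~\ref{lem:miss} and $\sum_v\beta_{j,v}\le1$,
\[
  \Pr(\text{collision})\le\sum_{j\in[Q]}\sum_v\beta_{j,v}^2\le QK/s .
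\]

Condition on both transcripts. By \eqref{eq:weight}, $W_hW_{h'}$ is a product of independent factors,
one for each $j$. If at most one of the two $j$-th queries misses, the factor has mean $1$. If both
miss at different variables, its mean is $\frac{r(r-1)}{n(n-1)}\,p^{-2}\le1$. If both miss at the same
variable, its mean is $1/p$. So the conditional mean of $W_hW_{h'}$ is at most $1$ without a
collision, and at most $p^{-Q}$ always. Therefore
\[
  \Ex[Z_hZ_{h'}]
  \le\sum_{\omega,\omega'\text{ not colliding}}\nu(\omega)\nu(\omega')\phi(\omega)\phi(\omega')
     +p^{-Q}\Pr(\text{collision})
  \le\mu^2+p^{-Q}QK/s .
\]
That is, $\Cov(Z_h,Z_{h'})\le p^{-Q}QK/s$. By Lemma~\ref{lem:mean}, the diagonal terms contribute at
most $p^{-Q}/s$ to $\Var(\Out)$. Finally, $p^{-Q}/s\le n^{1/6}/n^{1/3}=n^{-1/6}$.
\end{proof}

\subsection{Combining the offline and streaming estimates}

\begin{theorem}[Quantitative form of Theorem~\ref{thm:main}]\label{thm:restated}
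For every $\CSP(\F)$ and $0<\epsilon<1$, there is a single-pass algorithm that uses
$O(n^{1-c}\log(nm))$ bits and outputs an $(\alpha_\F-\epsilon)$-approximation of $\val$ with
probability $1-O(n^{-1/6})$. Here
\[
  c\;\ge\;\tfrac16\,(k+1)^{-\lceil4kq^{k+1}/\epsilon\rceil^2},
\]
which is $2^{-O(1/\epsilon^2)}$ for fixed $k$ and $q$.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:stream} with the LP explorer, and report\footnote{The constant $\alpha_\F$ is
built into the algorithm. It can be replaced by a rational lower approximation at an arbitrarily
small loss in the ratio.}
\[
  \widetilde{\mathsf{val}}=\alpha_\F\cdot\max\{\Out-2\delta,\,0\}.
\]
The space bound was shown above, and the bound on $c$ follows from the choice of constants. By
Lemmas~\ref{lem:mean} and~\ref{lem:var} and Chebyshev's inequality, $|\Out-\mu|\le\delta$ except with
probability $O(n^{-1/6})$. In that case Lemma~\ref{lem:offline} gives $|\Out-\lp|\le2\delta$. By
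Observation~\ref{obs:lower}, $4\delta=\epsilon q^{-k}\le\epsilon\cdot\lp$. Together with
\eqref{eq:gap}, this yields
\[
  (\alpha_\F-\epsilon)\,\val\;\le\;\alpha_\F(1-\epsilon)\,\lp
  \;\le\;\widetilde{\mathsf{val}}\;\le\;\alpha_\F\cdot\lp\;\le\;\val . \qedhere
\]
\end{proof}

Taking the median of a constant number of independent copies reduces the failure probability to
$O(n^{-A})$ for any fixed $A$.

\begin{thebibliography}{ABFS26}
\small

\bibitem[ABF26]{ABF26}
A.~Azarmehr, S.~Behnezhad, and S.~Ferrante.
Single-pass streaming CSPs via two-tier sampling. arXiv:2604.01575, 2026.

\bibitem[ABFS26]{ABFS26}
A.~Azarmehr, S.~Behnezhad, S.~Ferrante, and M.~Saneian.
Half-approximating maximum dicut in the streaming setting. In \emph{STOC}, 2026. arXiv:2512.22729.

\bibitem[CFPS20]{CFPS20}
A.~Czumaj, H.~Fichtenberger, P.~Peng, and C.~Sohler.
Testable properties in general graphs and random order streaming. In \emph{APPROX/RANDOM}, 2020.
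arXiv:1905.01644.

\bibitem[FMW26a]{FMW26a}
Y.~Fei, D.~Minzer, and S.~Wang.
A dichotomy theorem for multi-pass streaming CSPs. In \emph{STOC}, 2026. arXiv:2509.11399.

\bibitem[FMW26b]{FMW26b}
Y.~Fei, D.~Minzer, and S.~Wang.
Near-optimal space lower bounds for streaming CSPs. arXiv:2604.01400, 2026.

\bibitem[FP22]{FP22}
H.~Fichtenberger and P.~Peng.
Approximately counting subgraphs in data streams. In \emph{PODS}, 2022. arXiv:2203.14225.

\bibitem[HT52]{HT52}
D.~G. Horvitz and D.~J. Thompson.
A generalization of sampling without replacement from a finite universe.
\emph{Journal of the American Statistical Association}, 47, 1952.

\bibitem[KK19]{KK19}
M.~Kapralov and D.~Krachun.
An optimal space lower bound for approximating MAX-CUT. In \emph{STOC}, 2019.

\bibitem[KPT07]{KPT07}
N.~Komodakis, N.~Paragios, and G.~Tziritas.
MRF optimization via dual decomposition: message-passing revisited. In \emph{ICCV}, 2007.

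\bibitem[Nee10]{Nee10}
M.~J. Neely.
\emph{Stochastic Network Optimization with Application to Communication and Queueing Systems}.
Morgan \& Claypool, 2010.

\bibitem[NO09]{NO09}
A.~Nedi\'c and A.~Ozdaglar.
Approximate primal solutions and rate analysis for dual subgradient methods.
\emph{SIAM Journal on Optimization}, 19(4), 2009.

\bibitem[RS09]{RS09}
P.~Raghavendra and D.~Steurer. How to round any CSP. In \emph{FOCS}, 2009.

\bibitem[SSSV25]{SSSV25}
R.~R. Saxena, N.~G. Singer, M.~Sudan, and S.~Velusamy.
Streaming algorithms via local algorithms for maximum directed cut. In \emph{SODA}, 2025.
arXiv:2411.18829.

\bibitem[STV25]{STV25}
N.~G. Singer, M.~Tulsiani, and S.~Velusamy.
Sketching approximations and LP approximations for finite CSPs are related. arXiv:2509.17926, 2025.

\bibitem[STV26]{STV26}
N.~G. Singer, M.~Tulsiani, and S.~Velusamy.
Optimal single-pass streaming lower bounds for approximating CSPs. arXiv:2604.08731, 2026.

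\bibitem[Sud22]{Sud22}
M.~Sudan.
Streaming and sketching complexity of CSPs: a survey. In \emph{ICALP}, 2022.

\bibitem[Tre01]{Tre01}
L.~Trevisan.
Non-approximability results for optimization problems on bounded degree instances.
In \emph{STOC}, 2001.

\bibitem[Vel25]{Vel25}
S.~Velusamy.
Near-optimal streaming approximation for Max-DICUT in sublinear space using two passes.
arXiv:2512.19521, 2025.

\bibitem[Vit85]{Vit85}
J.~S. Vitter.
Random sampling with a reservoir. \emph{ACM Transactions on Mathematical Software}, 11(1), 1985.

\bibitem[Yos11]{Yos11}
Y.~Yoshida.
Optimal constant-time approximation algorithms and (unconditional) inapproximability results for
every bounded-degree CSP. In \emph{STOC}, 2011. arXiv:1006.3368.

\end{thebibliography}

\appendix
\section{Standard Facts About Sampling}\label{sec:facts}

\begin{proposition}[Maximal Coupling]\label{prop:coupling}
Let $x$ and $y$ be distributions on $\Sigma$. A sample $\sigma\sim y$ can be randomly modified into a
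sample from $x$ so that it changes with probability $\frac12\|x-y\|_1$.
\end{proposition}
\begin{proof}
Keep $\sigma$ with probability $\min\{1,x(\sigma)/y(\sigma)\}$. Otherwise, redraw it from the
distribution proportional to $\max\{x-y,0\}$.
\end{proof}

\begin{proposition}[Reservoir Sampling \cite{Vit85}]\label{prop:reservoir}
A uniformly random item of a stream of unknown length can be maintained by storing one item and one
counter.
\end{proposition}
\begin{proof}
Let the $N$-th item replace the stored one with probability $1/N$. By induction, each of the first
$N$ items is then the stored one with probability $1/N$.
\end{proof}

\end{document}
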